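\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,a4wide,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ox}{\overline{x}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\oom}{\overline{\Omega}}
\newcommand{\de}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{Sharp boundary conditions for the Liouville property and the ergodic problem of degenerate Bellman equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a quantitative Liouville theorem for Bellman operators that degenerate at the boundary of a bounded domain, and we solve the associated ergodic problem. Bardi, Cesaroni and Rossi required a strictly inward drift near the whole boundary. We only require a local condition at one point of each closed subset of the boundary. For Lipschitz coefficients we obtain necessary and sufficient conditions, and we show that the ergodic solution is H\"older continuous up to the boundary in every dimension. We also settle a case left open by those authors: the pointwise form of their condition does not imply the Liouville property, but it does when the tangential diffusion is nondegenerate.
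\end{abstract}

\section{Introduction}
Let $\om\subset\R^n$ be a bounded domain and let $d$ be the distance from $\de\om$. This paper deals with the Hamilton-Jacobi-Bellman (HJB) operator
\begin{equation}\label{F}
F[u]:=\sup_{\al\in A}\,(-L^\al u),\qquad L^\al u:=b(x,\al)\cdot Du+\tr\big(a(x,\al)D^2u\big),\qquad a=\sigma\sigma^T,
\end{equation}
and with the ergodic equation, in the unknowns $c\in\R$ and $\chi\in C(\om)$,
\begin{equation}\label{cell}
H[\chi]:=\sup_{\al\in A}\big(-L^\al\chi-l(x,\al)\big)=c\qquad\text{in }\om.
\end{equation}

Bardi, Cesaroni and Rossi \cite{BCR} assumed that $\sigma$ is H\"older continuous in $x$ with exponent $\beta\in(1/2,1]$, uniformly in $\al$. They further assumed that there are $k,\delta>0$ and $\gamma<2\beta-1$ such that each $z\in\de\om$ has a control $\al$ with
\begin{equation}\label{bcr}
\sigma^T(z,\al)Dd(z)=0,\qquad L^\al d\geq k\,d^\gamma\quad\text{in }\om\cap B_\delta(z).
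\end{equation}
Their Theorem 2.1 states that, if $F$ obeys the Strong Maximum Principle, then any subsolution of $F[u]=0$ with
\begin{equation}\label{sublog}
\limsup_{x\to\de\om}\frac{u(x)}{-\log d(x)}\leq0
\end{equation}
is constant. When \eqref{bcr} holds for all controls and $a>0$ in $\om$, they proved the same for supersolutions, and they solved \eqref{cell} uniquely in the class $\chi=o(\log d)$ (Theorems 4.2 and 2.2 there).

Condition \eqref{bcr} makes every boundary point repel the controlled diffusion generated by $L^\al$. We show that it is enough that the diffusion cannot be trapped in a closed subset of $\de\om$. The drift may vanish in the normal direction on most of the boundary, provided the process can travel along $\de\om$ to a place where it is pushed inside. Under this assumption, which follows from \eqref{bcr}, our first main result is the estimate
\begin{equation}\label{QL}
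F[u]\leq\eps\ \text{ in }\om\qquad\Longrightarrow\qquad\sup_\om u\leq\sup_\cB u+C\eps\qquad(\eps\geq0).
\end{equation}
Here $\cB\subset\subset\om$ is any ball, and $u$ is allowed a priori to grow like a negative power of $d$. The Liouville property is the case $\eps=0$.

Our second main result identifies the operators with Lipschitz coefficients for which Theorems 2.2 and 4.2 of \cite{BCR} are true. Their conclusions hold together \emph{if and only if}, on $\de\om\times A$,
\[
\sigma^TDd=0,\qquad L^\al d\geq0,\qquad L^\al\phi>0\ \text{ for some }\phi\in C^2(\R^n).
\]
For such coefficients the hypothesis of \cite{BCR} is the special choice $\phi=d$. When $\oom$ is invariant we also characterize the validity of \eqref{QL} and, for smooth tangentially nondegenerate operators, the Liouville property for subsolutions itself.

Finally, Remarks 2 and 4 of \cite{BCR} discuss the pointwise condition
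\begin{equation}\label{point}
\forall z\in\de\om\ \ \exists\al\in A:\qquad\sigma^T(z,\al)Dd(z)=0,\qquad L^\al d(z)>0,
\end{equation}
and give an example satisfying it for which the Liouville property is left undecided. We prove that the property holds in that example. We also prove that \eqref{point} is not sufficient in general, even for smooth coefficients and bounded classical solutions.

Let us compare with later work. Under the hypotheses of \cite{BCR}, Castorina, Cesaroni and Rossi \cite{CCR} proved that $\chi$ is bounded, and H\"older continuous up to the boundary if $n=1$. They asked when it is Lipschitz continuous. We show that, under their hypotheses, Lipschitz data and a compact control set suffice in any dimension. Bardi and Cesaroni \cite{BC} derived Liouville theorems in $\R^n$ from a Lyapunov function defined in a full neighborhood of infinity; we use local ones. Porretta and Ricciardi \cite{PR} obtained well-posedness and global Lipschitz bounds for finite horizon problems with uncontrolled diffusion, assuming that $L^\al\log d$ is bounded below. That condition alone does not give the Liouville property, as Theorem \ref{class} shows.

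For linear operators with an invariant boundary, Freidlin and Koralov \cite{FK,FK2} distinguish attracting, neutral and repelling boundaries by averaging along $\de\om$. Theorem \ref{class} is a Bellman counterpart of their classification. Averaged Lyapunov functions are also the basis of stochastic persistence \cite{Be}, and uncontrolled diffusions with hyperbolic boundary behavior in dimensions one and two are classified in \cite{BRY}.

Section \ref{main} contains the assumptions and the statements. In Section \ref{sec:Lyap} we build Lyapunov functions and barriers. Section \ref{sec:Liou} proves the Liouville theorems and their converses, and Section \ref{sec:point} treats condition \eqref{point}. The ergodic equation is studied in Section \ref{sec:ergo}.

\section{Main results}\label{main}
The set $\om$ is always bounded, open, connected and of class $C^2$. We modify the distance away from $\de\om$ so that $d\in C^2(\oom)$ and $0<d\leq1$ in $\om$. We put $\om_\delta:=\{x\in\om:\dist(x,\de\om)<\delta\}$. The number $\delta$ is always so small that $d$ is the true distance in $\om_{2\delta}$ and each $x\in\om_{2\delta}$ has a unique projection $\ox\in\de\om$.

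The set $A\subseteq\R^m$ is closed. The coefficients $b,\sigma$ are bounded and continuous on $\oom\times A$, with a modulus of continuity in $x$ independent of $\al$. Matrices carry the Euclidean norm. Differential inequalities are meant in the viscosity sense \cite{CIL}. We set
\[
G[u]:=-F[-u]=\inf_{\al\in A}(-L^\al u),
\]
so that $F[v]\geq0$ means $G[-v]\leq0$. An operator satisfies the \emph{Strong Maximum Principle} if its subsolutions that attain their maximum in $\om$ are constant.

Fix any $\theta>0$ and define, on $\om\times A$,
\[
g(x,\al):=\frac{L^\al d(x)}{d(x)}-(1+\theta)\frac{|\sigma^T(x,\al)Dd(x)|^2}{d^2(x)}\ \leq\ L^\al\log d(x).
\]
We say that a compact set $K\subseteq\de\om$ \emph{has an exit} if there are $z\in K$, $r,M>0$ and $\phi\in C(\oom)\cap C^2(\om)$ with the following two properties. First, $\phi\leq\phi(z)$ on $K\cap B_r(z)$. Second, for each $x\in\om\cap B_r(z)$ some $\al\in A$ satisfies
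\begin{equation}\label{exit}
L^\al\phi(x)\geq1,\qquad g(x,\al)\geq-M.
\end{equation}
The exit is \emph{strong} if \eqref{exit} holds for all $x\in\om\cap B_r(z)$ and all $\al\in A$. The first inequality drives the process away from $K$, and the second keeps it from hitting $\de\om$. Our two boundary assumptions are:
\begin{itemize}
\item[(E)] every nonempty compact subset of $\de\om$ has an exit;
\item[(SE)] every nonempty compact subset of $\de\om$ has a strong exit.
\end{itemize}
The two hypotheses of \cite{BCR} imply (E) and (SE) respectively, see Proposition \ref{contains}. Theorems \ref{iff}--\ref{tang} translate (E) and (SE) into conditions on the boundary values of the coefficients.

\begin{theorem}\label{liouville}
Assume {\rm(E)} and the Strong Maximum Principle for $F$. There is $\kappa>0$ and, for each open ball $\cB\subset\subset\om$, there is $C>0$ such that \eqref{QL} holds for all $u\in USC(\om)$ with
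\begin{equation}\label{growth}
\limsup_{x\to\de\om}u(x)\,d^\kappa(x)\leq0.
\end{equation}
In particular, subsolutions of $F[u]=0$ satisfying \eqref{growth} are constant. The same statement holds with $F$ and {\rm(E)} replaced by $G$ and {\rm(SE)}.
\end{theorem}

For the ergodic problem, $l$ is bounded and continuous, and we assume that
\begin{equation}\label{reg}
\begin{array}{l}
b,\sigma,l\text{ are H\"older continuous in $x$, uniformly in $\al$;}\\
\text{for each $\om'\subset\subset\om$ there is $c'>0$ such that $a\geq c'I$ on $\om'\times A$.}
\end{array}
\end{equation}
For compact $A$ the second line just says that $a>0$ in $\om\times A$. It is the form of ellipticity needed for the interior estimates, here as in \cite{BCR}.

\begin{theorem}\label{cellthm}
Assume {\rm(SE)} and \eqref{reg}. Then \eqref{cell} has a solution $(c,\chi)$ with $\chi\in C^2(\om)$ and $\osc_\om\chi\leq C\|l\|_\infty$. If $(\tilde c,\tilde\chi)$ is a solution with $\tilde\chi=o(d^{-\kappa})$ at $\de\om$, then $\tilde c=c$ and $\tilde\chi-\chi$ is constant. The constants $C,\kappa>0$ do not depend on $l$.
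\end{theorem}

The converse statements concern the Lipschitz case:
\begin{equation}\label{lip}
\begin{array}{c}
A\text{ is compact},\qquad a>0\text{ in }\om\times A,\\
|b(x,\al)-b(y,\al)|,\ |\sigma(x,\al)-\sigma(y,\al)|\leq B|x-y|\qquad\forall x,y\in\oom,\ \al\in A.
\end{array}
\end{equation}
For $z\in\de\om$ let
\[
A(z):=\{\al\in A:\ \sigma^T(z,\al)Dd(z)=0,\ L^\al d(z)\geq0\}.
\]
The classical condition for the invariance of $\oom$ under all controls \cite{BG} is
\begin{equation}\label{inv}
A(z)=A\qquad\text{for all }z\in\de\om.
\end{equation}
In the next theorem nothing is assumed about the behavior of $F$ at $\de\om$.

\begin{theorem}\label{iff}
Under \eqref{lip} the following are equivalent.
\begin{itemize}
\item[(a)] Every supersolution $v$ of $F[v]=0$ such that $-v$ satisfies \eqref{sublog} is constant, and for every $l$ as in \eqref{reg} equation \eqref{cell} has a solution $(c,\chi)$ with $\chi=o(\log d)$ at $\de\om$.
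\item[(b)] Condition \eqref{inv} holds, and some $\phi\in C^2(\R^n)$ satisfies $L^\al\phi>0$ on $\de\om\times A$.
\item[(c)] Condition {\rm(SE)} holds.
\end{itemize}
In this case $\chi$ is H\"older continuous on $\oom$. If moreover $L^\al d>0$ on $\de\om\times A$, then $\chi$ has the same H\"older exponent $\nu\in(0,1]$ as $l$.
\end{theorem}

We call a nonempty compact set $K\subseteq\de\om$ \emph{invariant} if $L^\al\phi(z)\leq0$ whenever $\al\in A$, $\phi\in C^2(\R^n)$ and $z$ is a local maximum point of $\phi|_K$. This is the analytic form of invariance under all controls \cite{BG}, and the only form we use.

\begin{theorem}\label{iffsub}
Under \eqref{lip} and \eqref{inv} the following are equivalent.
\begin{itemize}
\item[(a)] For some ball $\cB\subset\subset\om$ and some $C$, estimate \eqref{QL} holds for all bounded $u\in C(\om)$.
\item[(b)] The boundary contains no invariant set.
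\item[(c)] Condition {\rm(E)} holds.
\end{itemize}
\end{theorem}

For linear operators \eqref{inv} follows from (a), by Lemma \ref{barrier}. For nonlinear operators that violate \eqref{inv} we do not claim that (E) is necessary.

The conditions are most explicit when the tangential diffusion is nondegenerate:
\begin{equation}\label{T}
a(z,\al)\xi\cdot\xi>0\qquad\text{for all $z\in\de\om$, $\al\in A$ and $\xi\neq0$ tangent to $\de\om$ at $z$.}
\end{equation}

\begin{theorem}\label{tang}
Assume \eqref{lip} and \eqref{T}.
\begin{itemize}
\item[(i)] Suppose that $A(z)\neq\emptyset$ for all $z\in\de\om$, and that
\[
\Sigma:=\{z\in\de\om:\ L^\al d(z)>0\text{ for some }\al\in A(z)\}
\]
has nonempty interior in each connected component of $\de\om$. Then {\rm(E)} holds. In particular, \eqref{point} implies {\rm(E)}.
\item[(ii)] Condition {\rm(SE)} holds if and only if \eqref{inv} holds and each component of $\de\om$ contains a point where $L^\al d>0$ for all $\al$.
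\end{itemize}
\end{theorem}

\begin{remark}
If $\sigma^TDd=0$ on $\de\om\times A$, then $\Sigma$ is open in $\de\om$, so one point in each component is enough in (i) as well. Tangential drift can replace tangential diffusion. In the unit disc take $\sigma=d\,I$ and $b=(-x_2,x_1)+\xi Dd$, where $\xi\geq0$ is Lipschitz and $\xi\not\equiv0$ on $\de\om$. Then Theorem \ref{iff}(b) holds with $\phi=\zeta+Nd$ near $\de\om$. Here $\zeta$ is a periodic function of the angle with positive derivative on $\de\om\cap\{\xi=0\}$, and $N$ is large.
\end{remark}

\begin{remark}
Under \eqref{bcr} every $\kappa>0$ is admissible in the Liouville property \cite[Remark 7]{BCR}. This is false under (E). Take a planar operator as in Theorem \ref{tang} which equals $-\de_{xx}-y^2\de_{yy}$ near the rectangle $\{|x|<\pi/(2m),\ 0<y<\delta\}\subset\om$, whose base lies on $\de\om$. If $\kappa(\kappa+1)=m^2$, then $(y^{-\kappa}\cos mx-\delta^{-\kappa})^+$, extended by $0$ outside the rectangle, is a nonconstant subsolution.
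\end{remark}

We next characterize the Liouville property for subsolutions in the smooth case. Assume
\begin{equation}\label{smooth}
n\geq2,\quad\de\om\in C^\infty,\quad b(\cdot,\al),\sigma(\cdot,\al)\text{ are bounded in }C^2(\oom),\quad a\geq c_0d^2I\ \text{ with }c_0>0,
\end{equation}
together with \eqref{lip}, \eqref{inv} and \eqref{T}. Let $\Gamma$ be a component of $\de\om$. If $L^\al d\not\equiv0$ on $\Gamma\times A$, set $\Lambda(\Gamma):=+\infty$. Otherwise $L^\al d$ and $\sigma^TDd$ both vanish on $\Gamma$. Then $L^\al$ restricts to a uniformly elliptic operator on $\Gamma$, and $f(x,\al):=L^\al\log d(x)$ is Lipschitz in $x$ up to $\Gamma$, uniformly in $\al$. In this case $\Lambda(\Gamma)$ denotes the unique constant for which
\begin{equation}\label{bcell}
\sup_{\al\in A}\big(L^\al\zeta+f(z,\al)\big)=\Lambda(\Gamma)\qquad\text{on }\Gamma
\end{equation}
has a solution $\zeta\in C^2(\Gamma)$. This is the classical uniformly elliptic ergodic problem on a compact connected manifold. As in the periodic case \cite{AL}, it is solved by the vanishing discount method with the Harnack inequality and $C^{2,\eta}$ estimates, and the constant is unique by the maximum principle.

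\begin{theorem}\label{class}
Assume \eqref{lip}, \eqref{inv}, \eqref{T} and \eqref{smooth}. All subsolutions of $F[u]=0$ satisfying \eqref{sublog} are constant if and only if $\Lambda(\Gamma)\geq0$ for every component $\Gamma$ of $\de\om$. Otherwise there is a bounded nonconstant subsolution.
\end{theorem}

Our last result shows that \eqref{T} cannot be dropped from Theorem \ref{tang}(i).

\begin{theorem}\label{counter}
There are a smooth domain $\om\subset\R^2$ and coefficients $b,\sigma\in C^\infty(\oom)$, with $A=\{1,2\}$, such that \eqref{point} and \eqref{lip} hold and $F[u]=0$ has a bounded nonconstant solution $u\in C^2(\om)$.
\end{theorem}

We shall use the following classical facts. See \cite{BDL} for (i), \cite{S} for (ii), and \cite[Corollary 9.24]{GT} for (iii).

\begin{lemma}\label{interior}
Assume \eqref{reg} and let $\lambda\in[0,1]$.
\begin{itemize}
\item[(i)] $F$ and $G$ satisfy the Strong Maximum Principle in every subdomain of $\om$.
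\item[(ii)] The Dirichlet problem for $\lambda u+H[u]=0$ in a smooth domain $\om'\subset\subset\om$, with continuous data, has a solution in $C^2(\om')\cap C(\overline{\om'})$. Continuous viscosity solutions are of class $C^2$. They satisfy interior $C^{2,\eta}$ bounds, for some $\eta>0$, in terms of their supremum norm and the data, uniformly in $\lambda$.
\item[(iii)] If $B_R(x_0)\subset\subset\om$, there are $C_0,\eta>0$ such that all $u\in C^2(\om)$ with $|F[u]|\leq\eps$ satisfy $\osc_{B_\rho(x_0)}u\leq C_0\rho^\eta(\osc_{B_R(x_0)}u+\eps)$ for $0<\rho\leq R$.
\end{itemize}
\end{lemma}

\section{Lyapunov functions and barriers}\label{sec:Lyap}
\subsection{The case of continuous coefficients}
An exit yields local strict supersolutions that blow up at $\de\om$. It is essential that the bound below does not deteriorate as $\tau\to0$.

\begin{proposition}\label{lyap}
Given $M>0$ and $s\in(0,1/4]$, there is $\kappa_0>0$ with the following property. If $\phi\in C^2(\om)$, $|\phi(x)|\leq1$ and \eqref{exit} holds at $(x,\al)$, then
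\[
L^\al\big[(1+\tau d^{-\kappa})(1+s-se^\phi)\big](x)\leq-\frac s6\qquad\text{for all }\tau>0,\ \kappa\in(0,\kappa_0].
\]
\end{proposition}
\begin{proof}
Write $W:=1+\tau d^{-\kappa}$, $\psi:=1+s-se^\phi$ and $q:=|\sigma^TDd|/d$. At $(x,\al)$ we have $1/2\leq\psi\leq2$, $|\sigma^TD\psi|\leq|\sigma^TD\phi|$ and
\[
L^\al\psi=-se^\phi\big(L^\al\phi+|\sigma^TD\phi|^2\big)\leq-\frac s3\big(1+|\sigma^TD\phi|^2\big).
\]
For $\kappa\leq\theta/2$,
\[
L^\al d^{-\kappa}=-\kappa d^{-\kappa}\big(g+(\theta-\kappa)q^2\big)\leq\kappa d^{-\kappa}\Big(M-\frac\theta2q^2\Big).
\]
With $p:=\tau d^{-\kappa}/W\in(0,1)$, the product rule and Young's inequality give
\begin{align*}
\frac{L^\al(W\psi)}W&\leq L^\al\psi+p\kappa\Big(2M-\frac\theta4q^2+2q|\sigma^TD\phi|\Big)\\
&\leq-\frac s3\big(1+|\sigma^TD\phi|^2\big)+\kappa\Big(2M+\frac4\theta|\sigma^TD\phi|^2\Big).
\end{align*}
This is at most $-s/6$ if $\kappa\leq\kappa_0:=\min\{s/(12M),\,s\theta/12\}$. Since $W\geq1$, the result follows.
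\end{proof}

\begin{proposition}\label{contains}
Let $\sigma$ be $\beta$-H\"older continuous in $x$ uniformly in $\al$, with $\beta\leq1$, and let $k,\delta>0$, $\gamma<2\beta-1$. If each $z\in\de\om$ has a control satisfying \eqref{bcr}, then {\rm(E)} holds. If \eqref{bcr} holds for all $z$ and $\al$, then {\rm(SE)} holds.
\end{proposition}
\begin{proof}
Let $x$ be close to $\de\om$ and let $\al$ satisfy \eqref{bcr} at $z=\ox$. Since $Dd(x)=Dd(\ox)$, we have $|\sigma^T(x,\al)Dd(x)|\leq Cd^\beta(x)$. Hence $g(x,\al)\geq\frac k2d^{\gamma-1}(x)$ for small $d(x)$. For $0<\rho<1-\gamma$ it follows that
\[
L^\al d^\rho\geq\rho\,d^\rho g\geq\frac{\rho k}2d^{\rho+\gamma-1}\to+\infty\qquad\text{as }d\to0.
\]
So $\phi=d^\rho$ provides the required exit at any point of any $K$.
\end{proof}

We also need the argument of \cite[Theorem 2.1]{BCR} in the following form. If $\Gamma$ is a union of components of $\de\om$, let $\Gamma_\delta:=\{x\in\om_\delta:\ox\in\Gamma\}$.

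\begin{lemma}\label{collar}
Let $V\in C^2(\Gamma_{2\delta})$ satisfy $F[V]>0$ and $V\geq-\log d-C$ in $\Gamma_\delta$. If $F[u]\leq0$ in $\om$ and \eqref{sublog} holds, then $u\leq\max_{\om\setminus\om_\delta}u$ in $\Gamma_\delta$.
\end{lemma}
\begin{proof}
For $\eps>0$ the function $u-\eps V$ tends to $-\infty$ at $\Gamma$ and has no local maximum in $\Gamma_\delta$. Its maximum over $\overline{\Gamma_\delta}\cap\om$ is therefore attained where $d=\delta$. Let $\eps\to0$.
\end{proof}

The next barrier is a variant of the one in \cite[Section 5]{BCR}.

\begin{lemma}\label{barrier}
Suppose that $z\in\de\om$ and $A(z)\neq A$. For all small $r>0$ there is $w\in C(\oom)$ with $F[w]\geq0$ in $\om$, $0\leq w\leq1$, $w(z)=0$ and $w=1$ outside $B_r(z)$.
\end{lemma}
\begin{proof}
Take $\al\notin A(z)$. For large $m$, the quantity $L^\al(1-e^{-md})=me^{-md}(L^\al d-m|\sigma^TDd|^2)$ is negative at $z$. Hence, for small $\eta,r>0$, the function $W:=1-e^{-md}+\eta|x-z|^2$ satisfies $F[W]\geq-L^\al W>0$ in $\om\cap B_r(z)$. Take $w:=\min\{1,\,2W/(\eta r^2)\}$.
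\end{proof}

\subsection{The case of Lipschitz coefficients}
\begin{lemma}\label{liplem}
Assume \eqref{lip}. There are $\delta,M>0$ such that, for $x\in\om_\delta$,
\[
|L^\al d(x)-L^\al d(\ox)|\leq Md(x)\quad\text{for all }\al\in A,
\]
\[
|\sigma^T(x,\al)Dd(x)|\leq Bd(x),\quad g(x,\al)\geq-M\quad\text{for all }\al\in A(\ox).
\]
If \eqref{inv} holds, then, for a larger $M$, we have $L^\al\log d\geq g\geq-M$ on $\om\times A$.
\end{lemma}
\begin{proof}
By \cite[Lemma 14.17]{GT}, $Dd(x)=Dd(\ox)$ and $D^2d(x)=D^2d(\ox)\big(I+d(x)D^2d(\ox)\big)^{-1}$. Thus $|D^2d(x)-D^2d(\ox)|\leq Cd(x)$, and the estimates in $\om_\delta$ follow from \eqref{lip}. Outside $\om_\delta$ the function $g$ is bounded.
\end{proof}

Since $\gamma<1$, the first estimate shows that, under \eqref{lip}, condition \eqref{bcr} forces $L^\al d(z)>0$. So the last assertion of Theorem \ref{iff} applies to Lipschitz data in the setting of \cite{BCR,CCR}.

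\begin{proof}[Proof of Theorem \ref{tang}, sufficiency]
We prove (i). Let $K\subseteq\de\om$ be nonempty and compact, and let $\Gamma$ be a component of $\de\om$ that meets $K$. At a point $x$ we only use controls in $A(\ox)$, so the second inequality in \eqref{exit} follows from Lemma \ref{liplem}. There are two cases.

1. Suppose that $\Gamma\subseteq K$. The set $\Sigma$ is the union of the sets
\[
\Sigma_j:=\{z\in\de\om:\ L^\al d(z)\geq1/j\text{ for some }\al\in A(z)\},
\]
which are closed because $A$ is compact. By Baire's theorem, some $\Sigma_j$ contains a neighborhood in $\Gamma$ of a point $z\in\Gamma$. By Lemma \ref{liplem}, $\phi=2jd$ gives an exit at $z$.

2. Suppose that $\Gamma\not\subseteq K$. As $\Gamma$ is connected, there are points $y\in\Gamma\setminus K$ arbitrarily close to $K$. Let $z\in K$ be nearest to $y$. If $|z-y|$ is small, then $z-y$ is not normal to $\de\om$ at $z$, because a short normal segment through $z$ meets $\de\om$ only at $z$. Hence \eqref{T} gives $\sigma^T(z,\al)(z-y)\neq0$ for all $\al\in A(z)$. The graph of $A(\cdot)$ is compact, so there is $c_1>0$ such that $|\sigma^T(x,\al)(x-y)|\geq c_1$ for $x$ near $z$ and $\al\in A(\ox)$. The function $\phi(x):=e^{-m|x-y|^2}$ attains its maximum over $K$ at $z$, and for these $x,\al$,
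\[
L^\al\phi=\big(4m^2|\sigma^T(x-y)|^2-2m\tr a-2m\,b\cdot(x-y)\big)\phi\geq\phi
\]
if $m$ is large. A multiple of $\phi$ gives an exit at $z$.

Under the conditions in (ii), $A(\ox)=A$, so the exit in case 2 is strong. In case 1, a multiple of $d$ gives a strong exit at a point of $\Gamma$ where $\min_\al L^\al d>0$. The necessity in (ii) is proved in Section \ref{sec:nec}.
\end{proof}

\section{Nonexistence of nonconstant subsolutions}\label{sec:Liou}
\subsection{The quantitative Liouville theorem}
The idea is that a normalized sequence of counterexamples concentrates its maxima on a compact subset of $\de\om$ without exit. It is a boundary version of the propagation of maxima of Bony and of Bardi and Da Lio \cite{BDL}. We use the half-relaxed limits of Barles and Perthame \cite[Section 6]{CIL}.

\begin{proof}[Proof of Theorem \ref{liouville}]
Fix $\cB$. We first allow $\kappa$ to depend on $\cB$. Suppose that, for each $j\geq1$, the statement fails with $\kappa=1/j$ and $C=j$. After subtracting constants, we find $\eps_j\geq0$ and $u_j\in USC(\om)$ such that
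\[
F[u_j]\leq\eps_j,\qquad\limsup_{x\to\de\om}u_jd^{1/j}\leq0,\qquad\sup_\cB u_j=0,\qquad\sup_\om u_j>j\eps_j.
\]

Step 1. {\em The set $K$.}\\
Let $W_j:=1+\tau_jd^{-1/j}$, with $\tau_j\in(0,1/j)$ so small that $\sup_\om u_j/W_j>j\eps_j$. The function $w_j:=u_j^+/W_j$ tends to $0$ at $\de\om$. Extended by $0$, it is upper semicontinuous on $\oom$ and has a positive maximum. We divide $u_j$ and $\eps_j$ by this maximum, so that $\max w_j=1$ and $\eps_j<1/j$. Define
\[
w(x):=\limsup_{j\to\infty,\ y\to x}w_j(y),\qquad x\in\oom.
\]
Then $w$ is upper semicontinuous, $\max_{\oom}w=1$ and $w=0$ in $\cB$. We have $F[u_j^+]\leq\eps_j$, and $W_j\to1$ locally uniformly in $\om$. By stability, $F[w]\leq0$ in $\om$. The Strong Maximum Principle gives $w<1$ in $\om$. Hence $K:=\{w=1\}$ is a nonempty compact subset of $\de\om$.

Step 2. {\em Localization at an exit.}\\
Let $z,r,M,\phi$ give an exit of $K$. Replace $\phi$ by $2(\phi-\phi(z))-\eta|x-z|^2$ with $\eta>0$ small, and then reduce $r$. Property \eqref{exit} is preserved, and with $S:=\oom\cap\de B_r(z)$ we now have
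\[
\phi(z)=0,\qquad\phi<0\ \text{ on }K\cap S,\qquad|\phi|\leq1\ \text{ on }\oom\cap\overline{B_r(z)}.
\]
Set $\psi:=1+s-se^\phi$. On $S\cap\{\phi<0\}$ we have $w\leq1<\psi$. The compact set $S\cap\{\phi\geq0\}$ does not meet $K$, so $w$ stays away from $1$ on it. We can thus fix $s\in(0,1/4]$ such that $w<\psi$ on all of $S$. Then
\[
\limsup_{j\to\infty}\max_S\frac{w_j}\psi\leq\max_S\frac w\psi<1=\frac{w(z)}{\psi(z)}.
\]
Consequently, along a subsequence, the maximum $m_j$ of $w_j/\psi$ over $\oom\cap\overline{B_r(z)}$ is at least $1/2$ and is attained at a point $x_j\notin S$. Since $w_j=0$ on $\de\om$, we have $x_j\in\om\cap B_r(z)$.

Step 3. {\em Conclusion.}\\
The function $m_jW_j\psi$ touches $u_j$ from above at $x_j$. Therefore $F[W_j\psi](x_j)\leq\eps_j/m_j\leq2/j$. On the other hand, Proposition \ref{lyap} gives $F[W_j\psi](x_j)\geq s/6$ for large $j$. This is a contradiction.

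Now keep the exponent $\kappa$ obtained for one ball. If $F[u]\leq\eps$ and \eqref{growth} holds with this $\kappa$, then $u$ is bounded above. So \eqref{growth} holds for every exponent, and the estimate applies with every ball. If $\eps=0$, then $u$ attains its maximum in $\overline\cB$ and is constant.

The proof for $G$ is the same. The exit is now strong, so Proposition \ref{lyap} applies to all $\al$ and gives $G[W_j\psi](x_j)\geq s/6$.
\end{proof}

\subsection{Necessary and sufficient conditions}
For $h>0$ let $\Theta_h(\xi):=\log(h^2+|\xi|^2)$. Then
\begin{equation}\label{Theta}
D\Theta_h(\xi)=\frac{2\xi}{h^2+|\xi|^2},\qquad D^2\Theta_h(\xi)\leq\frac2{h^2+|\xi|^2}\,I.
\end{equation}
The use of the distance from $K$ in the next proof is inspired by \cite{BPQR}.

\begin{proof}[Proof of Theorem \ref{iffsub}]
If $K$ is not invariant, some $\phi$ has $L^\al\phi(z)>0$ for some $\al$ at a local maximum point $z$ of $\phi|_K$. By Lemma \ref{liplem}, a multiple of $\phi$ gives an exit. So (b) implies (c), and (c) implies (a) by Theorem \ref{liouville}.

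It remains to show that (a) fails if $K\subseteq\de\om$ is invariant. By invariance and continuity of the coefficients,
\begin{equation}\label{jet}
b(y,\al)\cdot q+\tr\big(a(y,\al)Y\big)\geq0\qquad\text{for }y\in K,\ \al\in A,\ (q,Y)\in\overline J{}^{2,+}_K0(y),
\end{equation}
where $0$ is the zero function on $K$. Set $u_h(x):=\max_{y\in K}(-\Theta_h(x-y))$. We claim that $F[u_h]\leq2B+2B^2$.

Let $\varphi\in C^2$, let $u_h-\varphi$ have a local maximum at $x\in\om$, and let $y\in K$ be nearest to $x$. Then $(x,y)$ is a local maximum point of $-\varphi(x')-\Theta_h(x'-y')$ on $\om\times K$. Put $p:=D\Theta_h(x-y)=-D\varphi(x)$, and let $Z$ be the Hessian of $\Theta_h(x'-y')$ at $(x,y)$. For $\eta>0$, the theorem on sums \cite[Theorem 3.2]{CIL} gives $X\geq-D^2\varphi(x)$ and $Y$ such that
\[
(-p,Y)\in\overline J{}^{2,+}_K0(y),\qquad\begin{pmatrix}X&0\\0&Y\end{pmatrix}\leq Z+\eta Z^2.
\]
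We test the matrix inequality on the vectors $(\sigma(x,\al)e_i,\sigma(y,\al)e_i)$ and use \eqref{jet}, \eqref{Theta} and \eqref{lip}. For every $\al$ this yields
\[
-L^\al\varphi(x)\leq\big(b(x,\al)-b(y,\al)\big)\cdot p+\tr\big(a(x,\al)X\big)+\tr\big(a(y,\al)Y\big)\leq2B+2B^2+O(\eta).
\]
The claim follows by letting $\eta\to0$. Each $u_h$ is bounded and continuous. As $h\to0$ we have $\sup_\om u_h=-2\log h\to+\infty$, while $\sup_\cB u_h\leq-2\log\dist(\cB,\de\om)$. So (a) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Let $\Gamma$ be a component with $\Lambda:=\Lambda(\Gamma)$ finite. Take $\zeta$ from \eqref{bcell} and put $U(x):=\log d(x)+\zeta(\ox)$ near $\Gamma$. In the coordinates $(\ox,d)$ the coefficients of $L^\al$ are Lipschitz, and $\zeta$ does not depend on $d$. Using also \eqref{smooth} and Lemma \ref{liplem}, we get
\begin{equation}\label{U}
\sup_{\al\in A}L^\al U=\Lambda+O(d),\qquad c_0\leq|\sigma^TDU|^2\leq C\qquad\text{near }\Gamma.
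\end{equation}

Suppose that $\Lambda<0$. For small $s,\delta>0$ and all $\al$,
\[
L^\al e^{sU}=se^{sU}\big(L^\al U+s|\sigma^TDU|^2\big)\leq0\qquad\text{in }\Gamma_\delta.
\]
Choose $\eta>0$ smaller than the minimum of $e^{sU}$ on $\de\Gamma_\delta\cap\om$. Then $\max\{-e^{sU},-\eta\}$, extended by $-\eta$ outside $\Gamma_\delta$, is a bounded subsolution. It tends to $0$ at $\Gamma$, so it is not constant.

Conversely, suppose that $\Lambda(\Gamma)\geq0$ for all $\Gamma$, and let $u$ be a subsolution satisfying \eqref{sublog}. Fix a small $\delta$ and put $m:=\max_{\om\setminus\om_\delta}u$. By the Strong Maximum Principle it suffices to prove that $u\leq m$ in each $\Gamma_\delta$.

If $\Lambda(\Gamma)$ is finite, let $V:=-U-e^{U/2}$. Then
\[
-L^\al V=\Big(1+\frac12e^{U/2}\Big)L^\al U+\frac14e^{U/2}|\sigma^TDU|^2.
\]
By \eqref{U}, $F[V]\geq-Cd+C^{-1}\sqrt d>0$ in $\Gamma_\delta$, and Lemma \ref{collar} applies.

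If $\Lambda(\Gamma)=+\infty$, let $\tilde u:=\max\{u,m\}$ in $\Gamma_\delta$ and $\tilde u:=m$ elsewhere. This is a subsolution, and it is constant outside $\Gamma_\delta$. It therefore remains a subsolution when $b$ is replaced by $b+\xi Dd$, where $\xi$ is a smooth function equal to $0$ near $\overline{\Gamma_\delta}$ and to $1$ on $\de\om\setminus\Gamma$. The new operator satisfies the assumptions of Theorem \ref{tang}(i). By Theorem \ref{liouville}, $\tilde u\equiv m$.
\end{proof}

\section{The pointwise boundary condition}\label{sec:point}
In this section $(x,y)$ are the coordinates of $\R^2$, $A=\{1,2\}$, and balls are centered at the origin. The domain $\om$ is smooth. For some small $R>0$ we have $\om\cap B_{2R}=\{y>0\}\cap B_{2R}$, and $d=y$ there. We fix $\xi\in C_c^\infty(B_{2R})$ with $0\leq\xi\leq1$ and $\xi=1$ on $B_R$.

In the following example one control is good only at the origin, and the other one draws the process into a cusp where the first is of no use.

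\begin{proof}[Proof of Theorem \ref{counter}]
Take the $2\times4$ matrices $\sigma(\cdot,1):=(xI\ \ yI)$ and $\sigma(\cdot,2):=(d\,I\ \ 0)$, with $d$ smooth, and the operators
\[
L^1:=(x^2+y^2)\Delta+Dd\cdot D,\qquad L^2:=d^2\Delta+\xi\big(-x\de_x+(x^6-4y)\de_y\big)+(1-\xi)Dd\cdot D.
\]
Then \eqref{lip} holds. At the origin, $\sigma(\cdot,1)=0$ and $L^1d=1$. At all other boundary points, $\sigma(\cdot,2)=0$ and $L^2d=\xi x^6+1-\xi>0$. So \eqref{point} holds.

For $x\neq0$ and $y>0$ put
\[
t:=y/x^4,\qquad v:=e^{-t}-\tfrac12-Nx^2.
\]
On the set $\mathcal C:=\{v>0\}$ we have $e^{-t}>1/2$, hence $t<1$, and also $2Nx^2<1$. For large $N$, therefore, $\overline{\mathcal C}\subset B_R$ and $|x|$ is uniformly small on $\mathcal C$. On $\mathcal C$,
\[
v_y=-\frac{e^{-t}}{x^4},\qquad v_{yy}=\frac{e^{-t}}{x^8},\qquad v_x=\frac{4te^{-t}}x-2Nx,\qquad v_{xx}=\frac{(16t^2-20t)e^{-t}}{x^2}-2N\geq-\frac{21}{x^2}.
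\]
For large $N$ we deduce that $\Delta v\geq\frac14x^{-8}$ on $\mathcal C$, and then
\[
L^1v\geq\tfrac14x^{-6}-x^{-4}>0,\qquad L^2v=y^2\Delta v+(2N-e^{-t})x^2>0.
\]
Let $\underline u:=v$ on $\mathcal C$ and $\underline u:=0$ on $\om\setminus\mathcal C$. It is continuous in $\om$, since $\overline{\mathcal C}$ does not meet $\om\cap\{x=0\}$. Where $\underline u=0$, a test function touching from above has a local minimum. Hence $F[\underline u]\leq0$ in $\om$. Moreover $\sup\underline u=1/2$.

To obtain a solution, take $z\in\de\om\setminus\overline{B_R}$. Since $1\notin A(z)$, Lemma \ref{barrier} gives a supersolution $w$ with $\underline u\leq w\leq1$ and $w(z)=0$. Let $u_j$ be the classical solutions of $F[u_j]=0$ in smooth domains exhausting $\om$, with boundary data $\underline u$. The functions $\underline u-u_j$ and $u_j-w$ are subsolutions of $G=0$, so $\underline u\leq u_j\leq w$ by Lemma \ref{interior}(i). By Lemma \ref{interior}(ii), a subsequence converges to a solution $u\in C^2(\om)$ with $\underline u\leq u\leq w$. Thus $\inf u=0$ and $1/2\leq\sup u\leq1$.
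\end{proof}

The example of \cite[Remark 4]{BCR} is given near the origin by
\begin{equation}\label{their}
L^1=\de_{xx}+(x^2+y)^2\de_{yy}+\de_y,\qquad L^2=y^2\Delta+(x^4-y)\de_y.
\end{equation}
At the points $(x,0)$ with $x\neq0$ it satisfies $F[-\log d]\to+\infty$. We allow any continuation to $\om$ with the same property.

\begin{proposition}
Let \eqref{their} hold in $\om\cap B_{2R}$. Assume that $F$ satisfies the Strong Maximum Principle and that $F[-\log d]\to+\infty$ at each point of $\de\om\setminus\{0\}$. Then all subsolutions of $F[u]=0$ satisfying \eqref{sublog} are constant.
\end{proposition}
\begin{proof}
Let $P:=y+3x^4$ and $V:=-\log d-250\,\xi\log P$. Note that $\de_{xx}\log P\geq-12x^2/P$. We first work near the origin. If $y\leq x^4/3$, then $10y\leq P\leq\frac{10}3x^4$, so
\[
L^2\log y=\frac{x^4}y-2\geq1,\qquad L^2\log P\geq\frac15-\frac1{100}-12x^2y>0.
\]
If $y\geq x^4/3$, then $P\leq10y$. Using $(x^2+y)^2\leq2x^4+2y^2$ we get
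\[
L^1\log y\geq-\frac6y,\qquad L^1\log P\geq\frac1P\Big(\frac13-2y-12x^2\Big)\geq\frac1{40y}.
\]
Since $250/40>6$, in both cases $F[V]>0$. Away from the origin, $\xi\log P$ is of class $C^2$ up to the boundary, so $F[V]\to+\infty$ at the other boundary points. By compactness $F[V]>0$ in some $\om_\delta$. We conclude by Lemma \ref{collar} and the Strong Maximum Principle.
\end{proof}

\section{The ergodic HJB equation}\label{sec:ergo}
\subsection{Well-posedness}
We use the vanishing discount method, as in \cite{AL,BCR}. Estimate \eqref{QL} provides the global bound.

\begin{proof}[Proof of Theorem \ref{cellthm}]
Since (SE) implies (E), Theorem \ref{liouville} applies to both $F$ and $G$.

Step 1. {\em A priori bounds.}\\
For $\lambda\in(0,1]$ we solve $\lambda u+H[u]=0$, with zero boundary data, in smooth domains exhausting $\om$. The maximum principle bounds these solutions by $\|l\|_\infty/\lambda$. By Lemma \ref{interior}(ii), a subsequence converges to a solution $u_\lambda\in C^2(\om)$ with $|\lambda u_\lambda|\leq\|l\|_\infty$. Hence $|F[u_\lambda]|\leq\eps:=2\|l\|_\infty$.

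By Lemma \ref{interior}(iii) there is a small ball $\cB$, independent of $\lambda$ and $l$, such that $\osc_\cB u_\lambda\leq\frac12(\osc_\om u_\lambda+\eps)$. We apply Theorem \ref{liouville} to $F[u_\lambda]\leq\eps$ and to $G[-u_\lambda]\leq\eps$, and find
\[
\osc_\om u_\lambda\leq\osc_\cB u_\lambda+2C\eps\leq\frac12\osc_\om u_\lambda+\Big(2C+\frac12\Big)\eps.
\]
As $u_\lambda$ is bounded, $\osc_\om u_\lambda\leq(4C+1)\eps$.

Step 2. {\em Existence.}\\
Fix $x_0\in\om$. By Step 1 and Lemma \ref{interior}(ii), along a sequence $\lambda\to0$ we have $-\lambda u_\lambda(x_0)\to c$ and $u_\lambda-u_\lambda(x_0)\to\chi$ in $C^2_{\rm loc}(\om)$. The pair $(c,\chi)$ solves \eqref{cell}, and $\osc_\om\chi\leq(4C+1)\eps$.

Step 3. {\em Uniqueness.}\\
Let $\kappa$ be the exponent of Theorem \ref{liouville} for $G$. Let $(c_i,\chi_i)$, $i=1,2$, be solutions with $\chi_i=o(d^{-\kappa})$ and $c_1\leq c_2$. They are of class $C^2$, and
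\[
G[\chi_1-\chi_2]\leq H[\chi_1]-H[\chi_2]=c_1-c_2\leq0.
\]
So $\chi_1-\chi_2$ is constant, and then $c_1=c_2$.
\end{proof}

\subsection{Necessity of the boundary conditions}\label{sec:nec}
\begin{proof}[Proof of Theorem \ref{iff}, equivalence]
Assume (b), and let $K\subseteq\de\om$ be nonempty and compact. By Lemma \ref{liplem}, a multiple of $\phi$ gives a strong exit at a maximum point of $\phi|_K$. So (b) implies (c). Theorems \ref{liouville} and \ref{cellthm} show that (c) implies (a).

Now assume (a). Lemma \ref{barrier} shows that \eqref{inv} holds. We construct $\phi$ from a solution of \eqref{cell}, which is not known to be bounded. We use a sup-convolution with logarithmic kernel, followed by Krylov's device of shaking the coefficients \cite{Kr}.

Step 1. {\em A strict subsolution near $\de\om$.}\\
Take $l\in C_c^\infty(\om)$ with $l\geq0$, $l\not\equiv0$, and let $(c,\chi)$ be given by (a). Then $\chi\in C^2(\om)$ and $F[\chi]=l+c$. If $c\geq0$, then $\chi$ is constant by (a), so $l\equiv-c$, which is false. Hence $c<0$, and $L^\al\chi\geq|c|$ in some $\om_\delta$ for all $\al$.

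Let $M$ be as in Lemma \ref{liplem} and fix $\eps>0$ with $\eps(M+3B+4B^2)\leq1/2$. The function $v:=\chi/|c|+\eps\log d$ satisfies
\begin{equation}\label{v}
L^\al v\geq1-\eps M\quad\text{in }\om_\delta\times A,\qquad v=(\eps+o(1))\log d\quad\text{at }\de\om.
\end{equation}
In particular $v$ is bounded above and tends to $-\infty$ at $\de\om$.

Step 2. {\em Sup-convolution.}\\
For $0<h<\delta/2$ define
\[
w(x):=\max_{y\in\om}\big(v(y)-\eps\Theta_h(x-y)\big),\qquad x\in\R^n.
\]
By \eqref{Theta}, $w$ is semiconvex. Let $z\in\de\om$ and $|x-z|\leq h$. The choice $y=z+hDd(z)$ gives
\[
w(x)\geq(\eps+o(1))\log h-\eps\log(5h^2)\to+\infty\qquad\text{as }h\to0,
\]
uniformly in $x,z$. The points $y\notin\om_\delta$ give values not larger than $\max v-2\eps\log(\delta/2)$. We fix $h$ so small that, for all such $x$, every maximizer $y$ lies in $\om_\delta$.

Step 3. {\em The inequality with coefficients frozen at $z$.}\\
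Let $x\in B_h(z)$ be a point where $w$ has a second order expansion. By Alexandrov's theorem almost every point has this property. Let $y$ be a maximizer and $Q:=h^2+|x-y|^2$, so that $|z-y|^2\leq2Q$. The function $v(y')-w(x')-\eps\Theta_h(x'-y')$ attains its maximum at $(x,y)$. Its gradient vanishes there, so
\[
Dv(y)=Dw(x)=-\eps D\Theta_h(x-y),\qquad\big|\big(b(y,\al)-b(z,\al)\big)\cdot Dv(y)\big|\leq B\sqrt{2Q}\,\frac{2\eps}{\sqrt Q}\leq3B\eps.
\]
Its Hessian is nonpositive. Testing it on the vectors $(\sigma(z,\al)e_i,\sigma(y,\al)e_i)$ gives
\[
\tr\big(a(y,\al)D^2v(y)\big)-\tr\big(a(z,\al)D^2w(x)\big)\leq\frac{2\eps}Q|\sigma(z,\al)-\sigma(y,\al)|^2\leq4B^2\eps.
\]
By \eqref{v} and the choice of $\eps$, we conclude that for all $z\in\de\om$ and $\al\in A$,
\begin{equation}\label{frozen}
b(z,\al)\cdot Dw(x)+\tr\big(a(z,\al)D^2w(x)\big)\geq\frac12\qquad\text{for a.e. }x\in B_h(z).
\end{equation}

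Step 4. {\em Mollification.}\\
Let $\phi:=w*\varrho$, where $\varrho\geq0$ is a smooth mollifier supported in $B_h(0)$. Since $w$ is semiconvex, the singular part of its distributional Hessian is nonnegative. Hence $D^2\phi(z)\geq\int D^2w(x)\varrho(z-x)\,dx$. Integrating \eqref{frozen} against $\varrho(z-x)$ gives $L^\al\phi(z)\geq1/2$ on $\de\om\times A$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tang}, necessity in (ii)]
If (SE) holds, then Theorem \ref{iff}(b) holds. Given a component $\Gamma$, let $z$ be a maximum point of $\phi|_\Gamma$ and put $\mu:=D\phi(z)\cdot Dd(z)$. At $z$ the gradient of $\phi-\mu d$ vanishes, and its Hessian is nonpositive on the tangent space. That space contains the columns of $\sigma(z,\al)$. Hence $0<L^\al\phi(z)\leq\mu L^\al d(z)$ for all $\al$. Together with \eqref{inv}, this gives $L^\al d(z)>0$ for all $\al$.
\end{proof}

\subsection{Regularity up to the boundary}
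We double the variables and use a weight in front of the modulus of continuity. Weights depending on $d$ play a similar role in the estimates of \cite{PR}.

\begin{proposition}\label{holder}
Assume \eqref{lip} and \eqref{inv}. Suppose that $W\in C^2(\overline{\om_\delta})$ satisfies
\[
1\leq W\leq2,\qquad L^\al W\leq-k<0,\qquad|\sigma^TDW|\leq N\qquad\text{in }\om_\delta\times A.
\]
Let $\nu\in(0,1]$ satisfy $4\nu B(1+B+N)\leq k$, and let $|l(x,\al)-l(y,\al)|\leq C_l|x-y|^\nu$ for all $x,y,\al$. Then every bounded solution $\chi\in C^2(\om)$ of \eqref{cell} belongs to $C^{0,\nu}(\oom)$.
\end{proposition}
\begin{proof}
Since $\chi$ is bounded and locally Lipschitz, there is $\mu\geq2(C_l+1)/k$ such that
\begin{equation}\label{inner}
\chi(x)-\chi(y)\leq\mu|x-y|^\nu\qquad\text{for }x\in\om\setminus\om_\delta,\ y\in\om.
\end{equation}
Let $\cL^\al$ be the operator of the form $L^\al$ on $\om\times\om$ with drift $\binom{b(x,\al)}{b(y,\al)}$ and with $\binom{\sigma(x,\al)}{\sigma(y,\al)}$ in place of $\sigma$. It acts as $L^\al$ on functions of $x$ alone or of $y$ alone. For $h>0$ let $R:=(h^2+|x-y|^2)^{\nu/2}$. As a function of $\xi=x-y$, it satisfies
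\[
DR=\frac{\nu R\,\xi}{h^2+|\xi|^2},\qquad D^2R\leq\frac{\nu R}{h^2+|\xi|^2}\,I.
\]
Hence $\cL^\al R\leq\nu(B+B^2)R$ and, for $x\in\om_\delta$,
\begin{align*}
\cL^\al\big(W(x)R\big)&=R\,L^\al W+W\cL^\al R+2\sigma^T(x,\al)DW\cdot\big(\sigma(x,\al)-\sigma(y,\al)\big)^TDR\\
&\leq\big(-k+2\nu B(1+B+N)\big)R\leq-\frac k2R.
\end{align*}

Take $M$ from Lemma \ref{liplem} and $0<\eps<h^\nu/(2M)$. The function
\[
\Phi(x,y):=\chi(x)-\chi(y)-\mu W(x)R+\eps\log d(x)+\eps\log d(y)
\]
attains its maximum over $(\overline{\om_\delta}\cap\om)\times\om$ at some $(x,y)$. Suppose that this maximum is positive. Then $x\in\om_\delta$ by \eqref{inner}, so $\cL^\al\Phi(x,y)\leq0$ for all $\al$. Choose $\al$ attaining the supremum in \eqref{cell} at $y$. Then $L^\al\chi(x)-L^\al\chi(y)\geq l(y,\al)-l(x,\al)\geq-C_lR$, and therefore
\[
\cL^\al\Phi(x,y)\geq\Big(\frac{\mu k}2-C_l\Big)R-2M\eps\geq h^\nu-2M\eps>0.
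\]
This contradiction shows that $\Phi\leq0$. We let $\eps\to0$ and then $h\to0$. Together with \eqref{inner}, this gives $\chi(x)-\chi(y)\leq2\mu|x-y|^\nu$ for all $x,y\in\om$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}, regularity]
By Theorem \ref{cellthm}, $\chi$ is bounded. Take $\phi$ from (b). For small $\eta,\delta>0$, Proposition \ref{holder} applies to $W:=\frac32-\eta\phi$ and to all sufficiently small $\nu>0$. So $\chi$ is H\"older continuous on $\oom$.

If $L^\al d>0$ on $\de\om\times A$, there is $k_0>0$ such that $L^\al d\geq k_0$ in $\om_\delta\times A$ for all small $\delta$. Take $W:=2-d/\delta$. By Lemma \ref{liplem} it satisfies the assumptions of Proposition \ref{holder} with $k=k_0/\delta$ and $N=B$. For small $\delta$ the condition on $\nu$ holds for every $\nu\in(0,1]$. Hence $\chi$ has the same exponent as $l$. In particular, $\chi$ is Lipschitz continuous on $\oom$ if $l$ is Lipschitz in $x$.
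\end{proof}

\end{document}
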